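\documentclass[11pt,a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\Pc}{\mathcal P}
\newcommand{\C}{\mathcal C}
\newcommand{\sym}{\mathrm{sym}}

\begin{document}
\title{Biconcave Willmore Minimizers with Prescribed Isoperimetric Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every minimizer of the Willmore energy among spheres of revolution with an equatorial mirror plane is biconcave if the prescribed isoperimetric ratio lies between $0.59$ and $0.6$. This is approximately the ratio of a red blood cell. Without the mirror plane, we show that minimizers have at most one dimple at each pole for every ratio, and at least one dimple for every ratio up to $3/5$. The main tool is a sharp lower bound for the energy of surfaces without dimples.
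\end{abstract}

\section{Introduction}
Let $\Sigma\subset\R^3$ be an embedded sphere with area $A$, enclosed volume $V$ and mean curvature $H=k_1+k_2$. Its Willmore energy and isoperimetric ratio are
$$\W=\frac14\int_\Sigma H^2\,d\mu\qquad\textrm{and}\qquad \I=6\sqrt\pi\,\frac{V}{A^{3/2}}\in(0,1].$$
In 1970, Canham \cite{canham} proposed that a red blood cell is biconcave because this shape has the least bending energy for its area and volume. In other words, minimizers of $\W$ under the constraint $\I=\sigma$ should be biconcave when $\sigma\approx0.6$. He tested this numerically on a family of surfaces of revolution with an equatorial mirror plane. The computations of Deuling and Helfrich \cite{deuling} in Helfrich's model \cite{helfrich} assume the same symmetries.

Minimizers are now known to exist for all $\sigma$. This is due to Schygulla \cite{schygulla} without symmetry assumptions and to Metsch \cite{metsch} for surfaces of revolution. Their shape has been described in the limit $\sigma\to0^+$ \cite{schygulla,kuwertli,metsch}. This article concerns their shape at the values of $\sigma$ for which the problem was posed.

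We describe a sphere of revolution by its profile curve $\gamma=(r,z):[0,L]\to\R^2$, which runs from pole to pole at unit speed, and by the tangent angle $\psi$:
$$\dot r=\cos\psi,\qquad \dot z=\sin\psi,\qquad\psi(0)=0.$$
We orient $z$ so that the enclosed volume is positive. An embedded surface then has $\psi(L)=\pi$. Let $\Pc$ be the class of admissible profile curves (see Section \ref{sec:prelim}), and let
$$\Pc_\sym:=\{\gamma\in\Pc\ |\ r(L-t)=r(t)\textrm{ and }z(t)+z(L-t)\textrm{ is constant}\}$$
consist of those with a mirror plane. The infima of $\W$ over these classes under the constraint $\I=\sigma$ are denoted by $\beta(\sigma)$ and $\beta_\sym(\sigma)$.

We say that $\gamma$ has a \emph{dimple} at the pole $t=0$ if $\psi<0$ on some interval $(0,t_0)$, and at the pole $t=L$ if $\psi>\pi$ on some interval $(t_1,L)$. A surface with a dimple at both poles is called \emph{biconcave}.

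\begin{theorem}[Biconcave Minimizers]\label{thm:biconcave}
Let $0.59\le\sigma\le0.6$. Then $\beta_\sym(\sigma)$ is attained, and every minimizer is smooth, embedded and biconcave. More precisely, $H<0$ at both poles and there is $t_0\in(0,\frac L2)$ such that
$$-\tfrac\pi2<\psi<0\ \textrm{ on }(0,t_0),\qquad 0<\psi<\pi\ \textrm{ on }(t_0,L-t_0),\qquad \pi<\psi<\tfrac{3\pi}2\ \textrm{ on }(L-t_0,L).$$
\end{theorem}

The proof has three steps. A reflection argument restricts the sign changes of $\sin\psi$. Then we bound the energy of surfaces without dimples from below. Finally, we construct a biconcave surface whose energy is smaller than this bound. The first two steps do not use the mirror plane, so we also obtain the following description of the minimizers of \cite{metsch}.

\begin{theorem}[Shape of Axially Symmetric Minimizers]\label{thm:shape}
Let $\sigma\in(0,1)$ and let $\gamma\in\Pc$ satisfy $\I[\gamma]=\sigma$ and $\W[\gamma]=\beta(\sigma)$.
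\begin{enumerate}[(1)]
\item There are $0\le t_0<t_1\le L$ such that
$$-\pi<\psi<0\ \textrm{ on }(0,t_0),\qquad 0<\psi<\pi\ \textrm{ on }(t_0,t_1),\qquad \pi<\psi<2\pi\ \textrm{ on }(t_1,L).$$
\item There is a dimple at a pole if and only if $H<0$ at that pole.
\item If $\sigma\le\frac35$, there is at least one dimple.
\end{enumerate}
\end{theorem}

Thus the height of a minimizer is strictly monotone on each of at most three arcs, and minimizers fall into three types according to the number of dimples. The numerical phase diagram of Seifert, Berndl and Lipowsky \cite{seifert} shows exactly these types: prolates with no dimple for $\sigma\gtrsim0.65$, discocytes with two dimples for $0.59\lesssim\sigma\lesssim0.65$, and stomatocytes with one dimple for $\sigma\lesssim0.59$. The threshold in part (3) is therefore close to the predicted one. For small $\sigma$, part (2) and \cite[Theorem 1.2]{metsch} show that there is exactly one dimple.

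According to \cite{seifert}, prolates have only a few percent more energy than discocytes at $\sigma=0.6$. The lower bound in the second step must therefore be nearly optimal.

\begin{theorem}[Surfaces without Dimples]\label{thm:nodimple}
Let $\gamma\in\Pc$ satisfy $0\le\psi\le\pi$.
\begin{enumerate}[(1)]
\item If $\max r\le 6V/A$, then
\begin{equation}\label{eq:sharp}
\W[\gamma]\ge\frac{7\pi}4+\frac{9\pi}{4\,\I[\gamma]^2}.
\end{equation}
\item Without any assumption on $\max r$, we have $\W[\gamma]>8\pi$ if $\I[\gamma]\le0.595$, and $\W[\gamma]>7.93\pi$ if $\I[\gamma]\le0.6$.
\end{enumerate}
\end{theorem}

Round spheres give equality in \eqref{eq:sharp}. For long cylinders closed by hemispheres, the quotient of the two sides tends to $1$. We prove \eqref{eq:sharp} with an explicit calibration in the $(r,\psi)$-plane.

These results do not settle Canham's hypothesis in the class of all surfaces. We do not prove that Schygulla's minimizers are axially symmetric. Without the mirror plane, we do not exclude minimizers with a single dimple at $\sigma=0.6$. Theorem \ref{thm:biconcave} also makes no claim about uniqueness, or about convexity of the rim between the two dimples.

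Biconcave solutions of Helfrich's shape equation were studied with ODE methods by Au and Wan \cite{auwan}; for further axially symmetric solutions see \cite{nagasawa,lopez}. These works concern critical points. We are not aware of an earlier proof that a minimizer is biconcave. Miura \cite{miura} proved a lower bound of order $\I^{-1}$ for the Willmore energy of convex surfaces.

Our existence and regularity theory is that of Choksi and Veneroni \cite{choksi} and Metsch \cite{metsch}. Comparing different values of $\sigma$ through the Willmore flow is an idea of Schygulla \cite{schygulla}. Modifications of profile curves were used for the Willmore Dirichlet problem in \cite{ddg}. Arguments based on the tangent angle appear in work on the total mean curvature \cite{dalphin,scharrerwest}. The first integral \eqref{eq:first} goes back to Zheng and Liu \cite{zheng}.

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:min} establishes existence of minimizers and the sign of their Lagrange multiplier. The three steps above are carried out in Sections \ref{sec:shape}, \ref{sec:lower} and \ref{sec:trial}. The polynomial inequality behind the calibration is verified in the appendix.

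\section{Preliminaries}\label{sec:prelim}

\paragraph{Profile Curves}\ \\
As in \cite{choksi,metsch}, the class $\Pc$ consists of the unit speed curves $\gamma=(r,z)\in C^1([0,L])\cap W^{2,2}_{\mathrm{loc}}((0,L))$, with $L>0$ arbitrary, such that $r(0)=r(L)=0$, $r>0$ on $(0,L)$, and
$$E[\gamma]:=\int_0^L(k_1^2+k_2^2)\,r\,dt<\infty,\qquad\textrm{where}\qquad k_1=\dot\psi,\quad k_2=\frac{\sin\psi}r .$$
Such a curve meets the axis orthogonally \cite[Section 3.1]{metsch}. Hence we may take $\psi$ continuous with $\psi(0)=0$, and then $\psi(L)\in\pi+2\pi\mathbb Z$.

The \emph{reversed} profile $t\mapsto(r(L-t),-z(L-t))$ describes the mirror image of the surface. If $\psi(L)=\pi$, its tangent angle is $\pi-\psi(L-t)$. We use it to transfer statements from one pole to the other.

\paragraph{Functionals}\ \\
The area, the signed volume and the isoperimetric ratio are
$$A=2\pi\int_0^Lr\,dt,\qquad V=\pi\int_0^Lr^2\sin\psi\,dt,\qquad \I=6\sqrt\pi\frac{|V|}{A^{3/2}}.$$
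Replacing $z$ by $-z$ changes the sign of $V$. For minimizers we always choose $V>0$. Since $\int_0^Lk_1k_2\,r\,dt=\int_0^L\dot\psi\sin\psi\,dt=2$, we have
\begin{equation}\label{eq:W}
\W=2\pi+\frac\pi2E=4\pi+\frac\pi2\int_0^L(k_1-k_2)^2\,r\,dt .
\end{equation}
In particular, $\W<8\pi$ is equivalent to $E<12$. The inequality $k_1^2+k_2^2\ge2|k_1k_2|$ gives
\begin{equation}\label{eq:turn}
\int_a^b(k_1^2+k_2^2)\,r\,dt\ge2\left|\int_{\psi(a)}^{\psi(b)}|\sin u|\,du\right|\qquad\textrm{for }0\le a<b\le L.
\end{equation}

\paragraph{Quoted Results}
\begin{enumerate}[(Q1)]
\item If $\gamma\in\Pc$ and $\W[\gamma]<8\pi$, then the surface is embedded. This is the Li--Yau inequality \cite{liyau} in the form of \cite[Appendix A]{ks}.
\item The Willmore flow of a smooth sphere in $\R^3$ with $\W\le8\pi$ exists for all times and converges to a round sphere \cite[Theorem 5.2]{ks}. By uniqueness, it preserves the symmetries of the initial surface.
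\item We have $\beta(\sigma)<8\pi$ for all $\sigma\in(0,1)$ \cite[Theorem 1.1]{metsch}.
\item Let $\gamma_n\in\Pc$ have area $1$ and $\sup_n\W[\gamma_n]<8\pi$. After vertical translations and linear reparameterization over $[0,1]$, a subsequence converges uniformly to some $\gamma\in\Pc$. Along it, $A$ and $V$ converge and $\W$ is lower semicontinuous \cite[Section 3]{metsch}.
\item Let $\gamma\in\Pc$ with $0<\I[\gamma]<1$. Let $\mathcal V$ be the space spanned by the smooth variations with compact support in $(0,L)$ and by the vertical variations $(0,\varphi(r))$ near either pole, where $\varphi$ is smooth, $\varphi'(0)=0$ and $\varphi$ is supported near $0$. Then $\delta\I\neq0$ on $\mathcal V$. If $\delta\W=\mu\,\delta\I$ on $\mathcal V$ for some $\mu\in\R$, the surface is smooth, including at the poles \cite[Section 4]{metsch}.
\end{enumerate}
In \cite{metsch}, the last statement is formulated for minimizers in $\Pc$. Its proof uses minimality only to obtain the identity $\delta\W=\mu\,\delta\I$ on $\mathcal V$ and a bound on the energy.

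\begin{lemma}\label{lem:orient}
Let $\gamma\in\Pc$ with $\W[\gamma]<8\pi$. Then either $\psi(L)=\pi$ and $V>0$, or $\psi(L)=-\pi$ and $V<0$.
\end{lemma}
\begin{proof}
By (Q1), $\gamma$ and its reflection in the axis form a $C^1$ Jordan curve, whose tangent turns by $2\psi(L)$. By the theorem of turning tangents, this equals $2\pi$ if the curve runs counterclockwise and $-2\pi$ otherwise. By Green's theorem, $V=\pi\int_\gamma r^2\,dz$ is positive in the first case and negative in the second.
\end{proof}

\section{Existence of Minimizers}\label{sec:min}
In this section and the next, $\C$ denotes either $\Pc$ or $\Pc_\sym$, and $b$ denotes $\beta$ or $\beta_\sym$ accordingly.

\begin{lemma}[Existence and Regularity]\label{lem:exist}
Let $\sigma\in(0,1)$ and $b(\sigma)<8\pi$. Then $b(\sigma)$ is attained in $\C$. Every minimizer is smooth and embedded, and satisfies $\delta\W=\mu\,\delta\I$ for some $\mu\in\R$.
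\end{lemma}
\begin{proof}
Mirror symmetry is preserved under uniform convergence, so existence follows from (Q4). Embeddedness follows from (Q1). For $\C=\Pc$, the remaining claims follow from Lagrange's multiplier rule and (Q5).

Let $\C=\Pc_\sym$. The reflection acts on $\mathcal V$ and leaves the linear functionals $\delta\W$ and $\delta\I$ invariant. Both therefore vanish on antisymmetric variations, and $\delta\I$ is nonzero on some symmetric variation. The multiplier rule gives $\delta\W=\mu\,\delta\I$ on symmetric variations, hence on all of $\mathcal V$. Now (Q5) applies.
\end{proof}

\begin{lemma}[Strict Monotonicity]\label{lem:mono}
Let $\gamma\in\C$ satisfy $\W[\gamma]<8\pi$ and $0<\I[\gamma]<\sigma<1$. Then $b(\sigma)<\W[\gamma]$.
\end{lemma}
\begin{proof}
Put $\sigma':=\I[\gamma]$. Since $b(\sigma')\le\W[\gamma]<8\pi$, there is a smooth minimizer with ratio $\sigma'$. By (Q2), its Willmore flow stays in $\C$ and converges to a round sphere. The flow is thus not stationary, so its energy is less than $b(\sigma')$ at all positive times. The isoperimetric ratio moves continuously from $\sigma'$ to $1$ and equals $\sigma$ at some positive time. Hence $b(\sigma)<b(\sigma')\le\W[\gamma]$.
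\end{proof}

\begin{lemma}[Euler--Lagrange Equation]\label{lem:EL}
For every minimizer in Lemma \ref{lem:exist} there are $p,\tau>0$ such that
\begin{align}
\Delta H+\tfrac12H(k_1-k_2)^2+\tau H&=p,\label{eq:EL}\\
\dot H\cos\psi+\left(\tfrac12(k_1^2-k_2^2)+\tau\right)\sin\psi&=\tfrac12\,p\,r.\label{eq:first}
\end{align}
\end{lemma}
\begin{proof}
For a variation with outward normal speed $\varphi$ we have
$$\delta\W=-\frac12\int_\Sigma\Big(\Delta H+\tfrac12H(k_1-k_2)^2\Big)\varphi,\qquad\delta\I=\sigma\int_\Sigma\Big(\frac1V-\frac{3H}{2A}\Big)\varphi .$$
So \eqref{eq:EL} holds with $p=-2\mu\sigma/V$ and $\tau=-3\mu\sigma/A$.

If $\mu>0$, some variation within $\C$ decreases both $\W$ and $\I$, which contradicts Lemma \ref{lem:mono}. If $\mu=0$, the surface is stationary under the Willmore flow. It is then round by (Q2), which contradicts $\sigma<1$. Thus $\mu<0$.

Let $J$ be the left side of \eqref{eq:first} minus the right side. Using $\dot k_2=(k_1-k_2)\cos\psi/r$ and $\frac d{dt}(r\sin\psi)=rH\cos\psi$, we compute
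$$\frac d{dt}(rJ)=r\cos\psi\,\Big(\Delta H+\tfrac12H(k_1-k_2)^2+\tau H-p\Big)=0 .$$
Since the surface is smooth, $rJ$ vanishes at the pole. Hence $J=0$.
\end{proof}

\section{The Shape of Minimizers}\label{sec:shape}
A piece of the profile between two horizontal tangents can be reflected without changing area or energy. For a minimizer, this operation cannot decrease the volume.

\begin{theorem}\label{thm:structure}
Let $\sigma\in(0,1)$ with $b(\sigma)<8\pi$, and let $\gamma$ be a minimizer in $\C$. Then statements (1) and (2) of Theorem \ref{thm:shape} hold for $\gamma$. Moreover, $\psi$ cannot take both values $-\frac\pi2$ and $\frac{3\pi}2$.
\end{theorem}
\begin{proof}
\textbf{Step 1: The range of $\psi$.}
By Lemma \ref{lem:orient}, $\psi(L)=\pi$. By \eqref{eq:turn}, each passage of $\psi$ from a multiple of $\pi$ to an adjacent multiple contributes at least $4$ to $E$. The number of passages is odd, and $E<12$, so there is exactly one.

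Let $t_0$ be the last zero of $\psi$ and let $t_1$ be the first time at which $\psi=\pi$. It follows that $t_0<t_1$ and
$$|\psi|<\pi\ \textrm{ on }[0,t_0],\qquad0<\psi<\pi\ \textrm{ on }(t_0,t_1),\qquad|\psi-\pi|<\pi\ \textrm{ on }[t_1,L].$$
If $\psi$ took both values $-\frac\pi2$ and $\frac{3\pi}2$, then \eqref{eq:turn} would give a contribution of at least $4$ from each of these three intervals. This contradicts $E<12$.

\medskip\noindent\textbf{Step 2: Reflection.}
We claim that $\psi\le0$ on $[0,t_0]$. Otherwise $\{\psi>0\}$ has a component $U\subset(0,t_0)$, and $\psi$ vanishes at both ends of $U$. Define
$$\tilde\psi:=-\psi\ \textrm{ on }U,\qquad\tilde\psi:=\psi\ \textrm{ elsewhere}.$$
If $\C=\Pc_\sym$, we also replace $\psi$ by $2\pi-\psi$ on the mirror image of $U$, which lies in $(t_1,L)$.

The function $\tilde\psi$ is Lipschitz and $\cos\tilde\psi=\cos\psi$. It is therefore the tangent angle of a curve $\tilde\gamma=(r,\tilde z)\in\C$ with the same first component as $\gamma$. On the modified intervals both principal curvatures change sign, so
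$$A[\tilde\gamma]=A[\gamma]\qquad\textrm{and}\qquad\W[\tilde\gamma]=\W[\gamma]<8\pi .$$
On these intervals $\sin\psi>0$, so $V[\tilde\gamma]<V[\gamma]$. Since $\tilde\psi(L)=\pi$, Lemma \ref{lem:orient} gives $V[\tilde\gamma]>0$. Thus $0<\I[\tilde\gamma]<\sigma$, and Lemma \ref{lem:mono} yields the contradiction $b(\sigma)<\W[\tilde\gamma]=b(\sigma)$.

\medskip\noindent\textbf{Step 3: Strictness.}
Suppose that $\psi(t)=0$ for some $t\in(0,t_0)$. By Step 2, $\dot\psi(t)=0$ and $\ddot\psi(t)\le0$. Then $k_1=k_2=0$ and $\dot H=\ddot\psi$ at $t$. Equation \eqref{eq:first} gives $\ddot\psi(t)=\frac12pr(t)>0$, a contradiction. Hence $\psi<0$ on $(0,t_0)$.

At the pole, $H(0)=2\dot\psi(0)$. So $H(0)<0$ implies that there is a dimple, and a dimple implies $H(0)\le0$. If $H(0)=0$, then \eqref{eq:EL} gives $\Delta H=p>0$ at the pole. As $H$ is smooth and rotationally symmetric, $H(t)>0$ for small $t>0$. Then $r\sin\psi=\int_0^trH\cos\psi>0$ for small $t>0$, so there is no dimple.

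The statements at $t=L$ follow by reversing the profile.
\end{proof}

\section{Surfaces without Dimples}\label{sec:lower}
Throughout this section, $\gamma\in\Pc$ satisfies $0\le\psi\le\pi$. Then $\psi(L)=\pi$ and $V>0$. We write
$$s:=\sin\psi,\qquad c:=\cos\psi,\qquad R:=\max r.$$
We prove two lower bounds for $\W$. The first is effective when $R$ is at most about $6V/A$, and the second when $R$ is larger.

\subsection{A Calibration}
On $[0,2]\times[0,\pi]$ define
\begin{equation}\label{eq:S}
S(r,\psi):=\frac{27}4\left(\frac{c(1-r^2)}2-\frac{c^3}6\right)+c\,(r-s)^2f(r,s),
\end{equation}
where
$$f(r,s):=\begin{cases}\frac{27}{16}\,r s^2&\textrm{if }r\le s,\\[2pt] \frac52s^2-2s^3+\frac{11}{10}s^4&\textrm{if }r>s.\end{cases}$$
Because of the factor $(r-s)^2$, the function $S$ is of class $C^1$. Note that $S(0,0)=\frac94$ and $S(0,\pi)=-\frac94$. The first term of $S$ is adapted to the unit sphere $r=s$. The second term accommodates the cylinder $(r,s)=(\frac23,1)$ and radii up to $2$.

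\begin{lemma}\label{lem:HJ}
On $[0,2]\times[0,\pi]$ we have
$$s\,S_\psi+rc\,S_r+\tfrac14S_\psi^2\le\tfrac{27}4\,(r^3s-r^2).$$
\end{lemma}
\begin{proof}
By continuity we may assume $r\neq s$. Let $D:=s\,\partial_\psi+rc\,\partial_r$, so that
$$Dr=rc,\qquad Ds=sc,\qquad Dc=-s^2,\qquad D(r-s)=c\,(r-s).$$
The first term $S^0$ of \eqref{eq:S} satisfies
$$S^0_\psi=\tfrac{27}8\,s\,(r^2-s^2)\qquad\textrm{and}\qquad\tfrac{27}4(r^3s-r^2)-DS^0=\tfrac{27}4\,s\,(r-s)^2\left(r+\tfrac s2\right).$$
Adding the second term, we obtain
$$S_\psi=(r-s)\,B\qquad\textrm{and}\qquad\tfrac{27}4(r^3s-r^2)-DS=(r-s)^2N$$
with
\begin{align}
B&=\tfrac{27}8\,s\,(r+s)-2c^2f-(r-s)(sf-c^2f_s),\label{eq:B}\\
N&=\tfrac{27}4\,s\left(r+\tfrac s2\right)+(s^2-2c^2)f-c^2(sf_s+rf_r).\label{eq:N}
\end{align}
The claim is therefore equivalent to $B^2\le4N$. This is proved in Lemma \ref{lem:poly}.
\end{proof}

\begin{lemma}\label{lem:slim}
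For every $\lambda>0$ with $\lambda R\le2$,
$$\W[\gamma]\ge\frac{7\pi}4+\frac{27}{16}\left(\lambda^2A-2\lambda^3V\right).$$
\end{lemma}
\begin{proof}
By scaling, we may assume $\lambda=1$. Put $k:=r(k_1-k_2)=r\dot\psi-s$. Lemma \ref{lem:HJ} shows that almost everywhere
$$r\frac d{dt}S(r,\psi)=kS_\psi+sS_\psi+rcS_r\le k^2+\tfrac14S_\psi^2+sS_\psi+rcS_r\le k^2+\tfrac{27}4(r^3s-r^2).$$
We divide by $r$, integrate over $[\epsilon,L-\epsilon]$ and let $\epsilon\to0^+$. This gives
$$-\frac92\le\int_0^L(k_1-k_2)^2\,r\,dt+\frac{27}4\left(\frac V\pi-\frac A{2\pi}\right).$$
The lemma follows from \eqref{eq:W}.
\end{proof}

\subsection{Surfaces of Large Radius}
Let
$$\Phi_0:=\int_0^{\pi/2}\sqrt{\sin u}\,du=\frac{\sqrt\pi\,\Gamma(3/4)}{2\,\Gamma(5/4)}=1.19814\ldots$$

\begin{lemma}\label{lem:fat}
We have
$$\W[\gamma]\ge\frac{2\pi^2\Phi_0^2R^3}{V}+(8-6\Phi_0)\pi .$$
\end{lemma}
\begin{proof}
Define
$$\Phi(\psi):=\int_0^{\min\{\psi,\pi/2\}}\sqrt{\sin u}\,du,\qquad\theta(\psi):=\frac{3c\,\Phi(\psi)}{2s^{3/2}}\quad\textrm{for }0<\psi<\frac\pi2 .$$
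Since $c\,\Phi(\psi)\le\int_0^\psi\sqrt{\sin u}\cos u\,du=\frac23s^{3/2}$, we have $0\le\theta\le1$. Integration by parts gives
$$\Theta:=\int_0^{\pi/2}\theta\sin\psi\,d\psi=3\int_0^{\pi/2}\Phi\,\frac d{d\psi}\sqrt{\sin\psi}\,d\psi=3\Phi_0-3 .$$

Choose $t_*$ with $r(t_*)=R$. Then $\psi(t_*)=\frac\pi2$. Let $U:=\{t\in(0,t_*)\ |\ 0<\psi(t)<\frac\pi2\}$. Almost everywhere on $U$,
$$\frac d{dt}\left(r^{3/2}\Phi(\psi)\right)=(k_1+\theta k_2)\,r^{3/2}\sqrt s .$$
Almost everywhere on $(0,t_*)\setminus U$ this derivative is nonpositive, since there either $\psi=0$, or $\Phi=\Phi_0$ and $\dot r\le0$. Moreover $\int_U\theta k_1k_2\,r\,dt=\Theta$ by the chain rule. The Cauchy--Schwarz inequality and $\theta^2\le1$ now give
$$\Phi_0R^{3/2}\le\left(\int_0^{t_*}(k_1^2+k_2^2)\,r\,dt+2\Theta\right)^{1/2}\left(\int_0^{t_*}r^2s\,dt\right)^{1/2}.$$
Reversing the profile gives the same estimate with integrals over $(t_*,L)$. We add the two estimates and apply Cauchy--Schwarz again to get
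$$4\Phi_0^2R^3\le(E+4\Theta)\,\frac V\pi .$$
The lemma follows from $\W=2\pi+\frac\pi2E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nodimple}}
For part (1), take $\lambda=A/(3V)$ in Lemma \ref{lem:slim}. Then $\lambda R\le2$ by assumption, and
$$\frac{27}{16}\left(\lambda^2A-2\lambda^3V\right)=\frac{A^3}{16V^2}=\frac{9\pi}{4\,\I^2}.$$

For part (2), let $\sigma_0\in\{0.595,\,0.6\}$ and $\I[\gamma]\le\sigma_0$. We scale so that $A=4\pi/\sigma_0^2$. Then $V\le A/3$.

If $R\ge2.12$, Lemma \ref{lem:fat} yields
$$\frac{\W}\pi\ge\frac32\Phi_0^2\sigma_0^2R^3+8-6\Phi_0\ge1.5\cdot1.435\cdot0.354\cdot9.528+0.81>8 .$$
If $R\le2.12$, we take $\lambda=\min\{1,2/R\}\in[\frac{50}{53},1]$ in Lemma \ref{lem:slim}. On this interval $3\lambda^2-2\lambda^3\ge0.99$, so
$$\frac{\W}\pi\ge\frac74+\frac9{4\sigma_0^2}\left(3\lambda^2-2\lambda^3\right)\ge1.75+\frac{2.2275}{\sigma_0^2}.$$
The right side exceeds $8.04$ for $\sigma_0=0.595$ and equals $7.9375$ for $\sigma_0=0.6$.\qed

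\section{A Biconcave Comparison Surface}\label{sec:trial}

\begin{lemma}\label{lem:trial}
We have $\beta_\sym(\sigma)<8\pi$ for $0.59\le\sigma<1$, and $\beta_\sym(\sigma)<7.93\pi$ for $0.595\le\sigma<1$.
\end{lemma}
\begin{proof}
Let $0<\delta\le1.12$ and write $w:=\sin\psi$. We build one half of a profile from two arcs:
\begin{itemize}
\item the \emph{dimple}, on which $r$ increases from $0$ to $1$, $|\psi|<\frac\pi2$ and $w=-\delta r(1-r^2)$;
\item the \emph{rim}, on which $\psi$ increases from $0$ to $\frac\pi2$ and $r=1+\frac w2-\frac{w^2}{16}$.
\end{itemize}
The tangent angle is continuous at $r=1$ and the rim ends with a vertical tangent. Adding the mirror image therefore gives a curve $\gamma_\delta\in\Pc_\sym$. Let
$$e:=\int(k_1^2+k_2^2)\,r\,dt,\qquad a:=\int r\,dt,\qquad v:=\int r^2w\,dt,$$
with integrals over one half. Then
\begin{equation}\label{eq:half}
\W[\gamma_\delta]=\pi(e+2)\qquad\textrm{and}\qquad\I[\gamma_\delta]=\frac{3|v|}{2a^{3/2}} .
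\end{equation}

\medskip\noindent\textbf{The dimple.}
Here $dt=(1-w^2)^{-1/2}dr$, $k_1=dw/dr$ and $k_2=w/r$. With $u:=r^2$,
$$k_1^2+k_2^2=\delta^2(2-8u+10u^2),\qquad w^2=\delta^2u(1-u)^2\le\tfrac4{27}\delta^2<0.19 .$$
In this range
$$1+\tfrac12w^2+\tfrac38w^4\le(1-w^2)^{-1/2}\le1+\tfrac12w^2+\tfrac12w^4 .$$
Integrating the resulting polynomials, we find that the contributions of the dimple satisfy
\begin{gather*}
e_D\le\frac{2\delta^2}3+\frac{\delta^4}{60}+\frac{\delta^6}{630},\qquad a_D\ge\frac12+\frac{\delta^2}{48}+\frac{\delta^4}{560},\\
-0.12<v_D\le-\frac\delta{12}-\frac{\delta^3}{240}-\frac{\delta^5}{2688}.
\end{gather*}

\medskip\noindent\textbf{The rim.}
Let $r':=dr/dw=(4-w)/8$. Then $k_1=1/r'$ and $dt=r'\,d\psi$. Since $r=2-(4-w)^2/16$,
$$\int k_1^2\,r\,dt=\int_0^{\pi/2}\left(\frac{16}{4-w}-\frac{4-w}2\right)d\psi=\frac{16\arccos(-\frac14)}{\sqrt{15}}-\pi+\frac12 .$$
The function $r'/r=2(4-w)/(32-(4-w)^2)$ is convex on $[0,1]$, so it lies below its chord $\frac12-\frac{11}{46}w$. Hence
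$$\int k_2^2\,r\,dt=\int_0^{\pi/2}w^2\,\frac{r'}r\,d\psi\le\frac\pi8-\frac{11}{69}.$$
Together these give $e_R<5.1249$. Finally,
\begin{align*}
a_R&=\int_0^{\pi/2}\left(\frac12+\frac w8-\frac{3w^2}{32}+\frac{w^3}{128}\right)d\psi=\frac{29\pi}{128}+\frac{25}{192}=0.84197\ldots,\\
v_R&=\int_0^{\pi/2}\left(\frac w2+\frac{3w^2}8-\frac{w^3}{16}-\frac{3w^4}{64}+\frac{5w^5}{512}-\frac{w^6}{2048}\right)d\psi=\frac{89}{192}+\frac{5563\pi}{65536}=0.73021\ldots
\end{align*}

\medskip\noindent\textbf{Conclusion.}
We have $v=v_D+v_R>0$. Adding the contributions and using \eqref{eq:half}, we obtain the following bounds.
\begin{center}
\begin{tabular}{c|ccc|cc}
$\delta$&$e\le$&$a\ge$&$v\le$&$\W[\gamma_\delta]\le$&$\I[\gamma_\delta]\le$\\\hline
$1.12$&$5.991$&$1.3709$&$0.6304$&$7.991\pi$&$0.5892$\\
$1.08$&$5.928$&$1.3686$&$0.6345$&$7.928\pi$&$0.5945$
\end{tabular}
\end{center}
Both claims now follow from Lemma \ref{lem:mono} with $\C=\Pc_\sym$.
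\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Parts (1) and (2) follow from (Q3) and Theorem \ref{thm:structure}. By part (1), a minimizer without dimples satisfies $0\le\psi\le\pi$. For $\sigma\le0.595$, Theorem \ref{thm:nodimple} then gives $\beta(\sigma)>8\pi$, which contradicts (Q3). For $0.595\le\sigma\le0.6$, it gives $\beta(\sigma)>7.93\pi$. This contradicts Lemma \ref{lem:trial}, since $\beta\le\beta_\sym$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biconcave}]
Let $0.59\le\sigma\le0.6$. By Lemmas \ref{lem:trial} and \ref{lem:exist}, minimizers exist and are smooth and embedded. Let $\gamma$ be one of them and take $t_0,t_1$ from Theorem \ref{thm:structure}. Mirror symmetry means that $\psi(L-t)=\pi-\psi(t)$, so $t_1=L-t_0$.

If $t_0=0$, then $0\le\psi\le\pi$. Theorem \ref{thm:nodimple} would give $\beta_\sym(\sigma)>8\pi$ if $\sigma\le0.595$, and $\beta_\sym(\sigma)>7.93\pi$ otherwise. Both contradict Lemma \ref{lem:trial}. Hence $t_0>0$, there is a dimple at each pole, and $H<0$ at both poles.

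If $\psi$ took the value $-\frac\pi2$, then by symmetry it would also take the value $\frac{3\pi}2$. Theorem \ref{thm:structure} excludes this, and the proof is complete.
\end{proof}

\appendix
\section{The Calibration Inequality}

\begin{lemma}\label{lem:poly}
Let $0\le s\le1$, $c^2=1-s^2$ and $0\le r\le2$. Then the functions \eqref{eq:B} and \eqref{eq:N} satisfy $B^2\le4N$.
\end{lemma}
\begin{proof}
\textbf{Step 1: The region $r\le s$.}
Write $r=qs$ with $0\le q\le1$. Inserting $f=\frac{27}{16}rs^2$ gives $B=\frac{27}{16}s^2B_0$ and $N=\frac{27}{16}s^2N_0$, where
$$B_0=2+2q+qs(1-q)-qsc^2(5-3q),\qquad N_0=4q+2+qs(1-6c^2).$$
We must show that $\frac{27}{64}s^2B_0^2\le N_0$. Since $sc^2\le\frac25$, we have $0\le B_0\le2+3q-q^2$. Since $1-s\le c^2$ and $7q\le5q+2$,
$$N_0=5q+2-q(1-s)-6qsc^2\ge5q+2-7qc^2\ge(5q+2)s^2 .$$
The claim now follows from the identity
$$64(5q+2)-27(2+3q-q^2)^2=(3q-2)^2(5+14q-3q^2)\ge0 .$$

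\medskip\noindent\textbf{Step 2: Reduction in the region $r>s$.}
Here $f=\frac52s^2-2s^3+\frac{11}{10}s^4$ does not depend on $r$. Thus $B$ and $N$ are affine in $r$, and $4N-B^2$ is concave in $r$. It suffices to check the inequality, with this $f$, at $r=s$ and at $r=2$. All decimal coefficients below are exact.

\medskip\noindent\textbf{Step 3: The endpoint $r=s$.}
We have $0\le f\le\frac52s^2$, so $B=\frac{27}4s^2-2c^2f$ lies in $[0,\frac{27}4s^2]$. Also
$$N=s^2\left(0.125+10s+5.9s^2-12s^3+7.7s^4\right).$$
Therefore
$$4N-B^2\ge s^2\Big(0.5+s\left(40-21.9625s-48s^2+30.8s^3\right)\Big).$$
This is nonnegative because $48s^2-30.8s^3\le17.2$ on $[0,1]$.

\medskip\noindent\textbf{Step 4: The endpoint $r=2$.}
Now
\begin{align*}
B(s)&=16.75s-18.625s^2+3.8s^3+21.9s^4-23s^5+7.7s^6,\\
N(s)&=13.5s-6.625s^2+10s^3+5.9s^4-12s^5+7.7s^6 .
\end{align*}
On $[0,1]$, both $16.75-18.625s+3.8s^2$ and $21.9-23s+7.7s^2$ are positive, so $B\ge0$. On $[0,0.1]$ we have $B\le16.75s$ and $N\ge12.8s$, so $B^2\le28.1s\le4N$.

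On $[0.1,1]$ we compare $B$ and $N$ with their piecewise linear interpolants $\bar B$ and $\bar N$ for the nodes $0.1,0.2,\dots,1$. For $0\le s\le1$,
\begin{align*}
B''&=-37.25+22.8s+s^2(262.8-460s+231s^2)\ge-37.25+22.8s+33s^2,\\
N''&=-13.25+60s+s^2(70.8-240s+231s^2)\le118 .
\end{align*}
The interpolation error on an interval of length $0.1$ is a value of the second derivative times a factor between $0$ and $\frac1{800}$. Hence
$$N\ge\bar N-0.15\qquad\textrm{and}\qquad B\le\bar B+\eta ,$$
where $\eta=0.047$ on $[0.1,0.9]$. On $[0.9,1]$ we may take $\eta=0$, because $B''>0$ there.

On each interval, $4(\bar N-0.15)-(\bar B+\eta)^2$ is concave, so it suffices to check its sign at the nodes. The following table does this, with $\eta=0.047$ in all rows but the last.
\begin{center}
\begin{tabular}{c|cc|cc}
$s$&$B\le$&$N\ge$&$(B+\eta)^2\le$&$4(N-0.15)\ge$\\\hline
$0.1$&$1.495$&$1.294$&$2.38$&$4.57$\\
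$0.2$&$2.664$&$2.521$&$7.35$&$9.48$\\
$0.3$&$3.579$&$3.747$&$13.15$&$14.38$\\
$0.4$&$4.320$&$5.039$&$19.08$&$19.55$\\
$0.5$&$4.965$&$6.457$&$25.13$&$25.22$\\
$0.6$&$5.575$&$8.065$&$31.61$&$31.66$\\
$0.7$&$6.201$&$9.939$&$39.04$&$39.15$\\
$0.8$&$6.878$&$12.182$&$47.96$&$48.12$\\
$0.9$&$7.639$&$14.950$&$59.08$&$59.20$\\
$1.0$&$8.525$&$18.475$&$72.68$&$73.30$
\end{tabular}
\end{center}
Thus $B^2\le4N$ on all of $[0,1]$.
\end{proof}

\end{document}
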